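\documentclass{amsart}

\usepackage[utf8]{inputenc}\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}\def\C{\mathbb{C}}\def\B{\mathcal{B}}
\DeclareMathOperator\spn{span}
\renewcommand{\labelenumi}{\roman{enumi})}

\title[Constant antiholomorphic sectional curvature]{
Almost Hermitian manifolds of constant antiholomorphic sectional curvature
and dimension at least six are real or complex space forms.
}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a connected almost Hermitian manifold of dimension at least six
and pointwise constant antiholomorphic sectional curvature either has constant
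sectional curvature or is K\"ahler of constant holomorphic sectional curvature.
No assumption is made on the almost complex structure, and the manifold need
not be complete. The hypothesis reduces the curvature tensor to a function and
a two-form. The differential Bianchi identity, evaluated on isotropic subspaces,
then forces this two-form to vanish or the structure to be K\"ahler.
\end{abstract}

\maketitle

\section{Introduction}

An almost Hermitian manifold has two distinguished families of tangent planes:
the holomorphic planes, which are preserved by $J$, and the antiholomorphic
planes, on which the fundamental form vanishes. Chen--Ogiue \cite{CO} showed in
1973 that complex space forms are characterized among K\"ahler manifolds by the
constancy of the sectional curvature on the second family. Without the K\"ahler
condition there are further examples, namely the real space forms with an arbitrary
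orthogonal almost complex structure. The problem is whether there are any others.

In dimension at least six, this has been studied one class at a time.
Ganchev--Kassabov \cite{GK1} treated nearly K\"ahler manifolds, Kassabov \cite{K1}
manifolds with $J$-invariant curvature tensor, and Falcitelli--Farinola \cite{FF}
locally conformally K\"ahler manifolds. Falcitelli--Farinola--Kassabov \cite{FFK}
settled the almost K\"ahler case in dimension at least eight, and recorded the general
classification as an open problem. The Hermitian case was later solved by
Ganchev--Kassabov \cite{GK2}. For arbitrary almost Hermitian manifolds, the strongest
result known to us is Kassabov's Schur theorem \cite{K2}, by which pointwise constant
antiholomorphic sectional curvature is globally constant. Dimension four behaves
differently, see Apostolov--Ganchev--Ivanov \cite{AGI}.

Here we solve the problem for all almost Hermitian manifolds of dimension at least
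six. Our approach has parallels with the work of Lejmi--Upmeier \cite{LU} on the
Hermitian holomorphic sectional curvature of almost K\"ahler $4$-manifolds.

\subsection{Overview of results}

Let $(M,g,J,F)$ be an almost Hermitian manifold with Levi-Civita connection $D$.
It has \emph{pointwise constant antiholomorphic sectional curvature} if there is a
function $\nu$ on $M$ such that every plane $\sigma\subset T_pM$ with $F|_\sigma=0$
has Riemannian sectional curvature $\nu(p)$.

\begin{theorem}\label{main-theorem}
Let $M$ be a connected almost Hermitian manifold of dimension $2n\geq 6$ and of
pointwise constant antiholomorphic sectional curvature $\nu$.

Then $\nu$ is constant, and one of the following holds:
\begin{enumerate}
\item $g$ has constant sectional curvature $\nu$,
\item $M$ is K\"ahler of constant holomorphic sectional curvature $4\nu$.
\end{enumerate}
\end{theorem}

Conversely, both alternatives satisfy the hypothesis. The bound on the dimension is
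sharp (Remark~\ref{dim-four}).

\begin{corollary}\label{complete}
If in addition $M$ is complete, its universal cover is isometric to:
\begin{description}
\item[($\nu>0$)] $\C P^n$ with a Fubini--Study metric, or a round sphere $S^6$.
\item[($\nu=0$)] Euclidean space.
\item[($\nu<0$)] a complex or a real hyperbolic space.
\end{description}
\end{corollary}

We also obtain the theorem of \cite{FFK} together with its six-dimensional case,
which is not covered there:

\begin{corollary}\label{almost-kaehler}
A connected almost K\"ahler manifold of dimension at least six and of pointwise constant
antiholomorphic sectional curvature is K\"ahler, of constant holomorphic sectional curvature.
\end{corollary}

By a result of Ganchev \cite{Ga}, our hypothesis means that there is a two-form $\Theta$ with
\begin{equation}\label{normal-form}
R(X,Y,Y,X)=\nu\,|X\wedge Y|^2+F(X,Y)\,\Theta(X,Y).
\end{equation}
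The core of the proof is the following statement about a single tangent space.

\begin{theorem}\label{thm:pointwise}
Let $M$ be as in Theorem~\textup{\ref{main-theorem}} and let $p\in M$. Then at $p$ at
least one of the following holds:
\begin{enumerate}
\item $DJ=0$,
\item $\Theta-\lambda F$ has rank at most two for some $\lambda\in\R$.
\end{enumerate}
\end{theorem}

\subsection{Strategy of proof}

Lejmi--Upmeier read the constancy of a sectional curvature as an identity between
polynomials. Comparing it with the curvature symmetries, they obtain a normal form,
which in their case amounts to self-duality and a condition on the Ricci forms. They then
use the differential Bianchi identity, in the integrated form of Chern--Weil theory, to
show that the gauge potential of the Hermitian connection vanishes.

Our proof also has two steps. The first leads in Section~\ref{sec:normal-form} to
\eqref{normal-form}, which in dimension four again implies self-duality.

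For the second step, the higher dimension takes the place of integration. The Bianchi identity
couples the gauge potential to the unknown derivative of $\Theta$. From dimension six
on, there are three-dimensional subspaces on which $F$ vanishes, and on these the derivative of $\Theta$
drops out. This is why neither compactness nor Seiberg--Witten theory is needed. In
Section~\ref{sec:bianchi} we deduce Theorem~\ref{thm:pointwise} in this way.

The forms $\Theta$ allowed by alternative ii) need a separate argument. In Section~\ref{sec:rank-two} we
solve the Bianchi identity when $\Theta-\lambda F$ has rank two, and then exclude this
case on open sets by differentiating once more. The proofs are completed in
Section~\ref{sec:proofs}.

\section{Preliminaries}

\subsection{Conventions}

From now on $\dim M=2n\geq 6$, $F=g(J\cdot,\cdot)$, and $V$ denotes a tangent space. We put
\[
R(X,Y,Z,W)\coloneqq g([D_X,D_Y]Z-D_{[X,Y]}Z,W).
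\]
For a one-form $\beta$ and a two-form $\chi$, the value $(\beta\wedge\chi)(X,Y,Z)$ is the
cyclic sum of $\beta(X)\chi(Y,Z)$. Elements of $V^*\otimes\Lambda^2V^*$ are written
$C_X(Y,Z)$. Such a tensor is a three-form precisely when $C_X(X,\cdot)=0$ for all $X$.

For a unit vector $Z$ and a one-form $\gamma$, let $\gamma_Z$ be the composition of $\gamma$
with the orthogonal projection onto $\spn(Z,JZ)$. Then
\begin{equation}\label{wedgeF}
(\gamma\wedge F)(\,\cdot\,,Z,JZ)=\gamma-\gamma_Z.
\end{equation}

\subsection{Isotropic subspaces}

Vectors are called \emph{isotropic} if $F$ vanishes on their span. We write $E^F$ for the
$F$-orthogonal space of $E\subset V$, and $E^\perp$ for its $g$-orthogonal complement.

\begin{lemma}\label{lem:isotropic}
\begin{enumerate}
\item A real polynomial on $V\times V$ that vanishes on all isotropic pairs is divisible by $F(X,Y)$.
\item Let $\chi\notin\R F$ be a two-form and $\Phi$ a three-form. Suppose that
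$\Phi(X,Y,Z)\chi(X,Y)=0$ for all isotropic triples. Then $\Phi=\beta\wedge F$ for a one-form $\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part i) holds because $F(X,Y)$ is a non-degenerate indefinite quadratic form in $4n$
variables.

For ii), note that the linearly independent isotropic triples form an orbit of the
symplectic group, hence a connected real analytic manifold. By i), the function $\chi(X,Y)$ is not
identically zero on it, so $\Phi$ is. The corresponding three-vectors $X\wedge Y\wedge Z$
span the irreducible module of primitive three-vectors, whose annihilator is $V^*\wedge F$.
\end{proof}

\subsection{Gauge potential}

The canonical Hermitian connection differs from $D$ by $-\frac12J(DJ)$. We encode this
difference in the tensor
\[
A\coloneqq DF,\qquad A_X(Y,Z)=g((D_XJ)Y,Z).
\]
Thus $M$ is K\"ahler if and only if $A=0$, and $dF$ is the cyclic sum of $A$. As $D_XJ$ anticommutes with $J$,
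each $A_X$ is \emph{anti-invariant}:
\begin{equation}\label{anti-invariant}
A_X(JY,Z)=A_X(Y,JZ),\qquad\text{equivalently}\qquad A_X(Y,JY)=0.
\end{equation}
If $dF=0$, it is well known that moreover
\begin{equation}\label{quasi}
A_{JX}(Y,Z)=A_X(JY,Z).
\end{equation}
We shall need the following identity of Gray \cite{Gr}. Tensors are extended complex linearly.

\begin{lemma}\label{lem:gray}
Suppose $dF=0$ and let $(e_p)$ be a unitary frame of $T^{1,0}M$. Then for $Y,Z\in T^{1,0}M$
\[
R(\bar Y,\bar Z,Y,Z)=\frac14\sum_p|A_{e_p}(Y,Z)|^2.
\]
\end{lemma}

\begin{proof}
For sections $Y,Z$ of $T^{1,0}M$ and any $X$ we have $A_X(Y,Z)=2i\,g(D_XY,Z)$. So by
\eqref{quasi}, derivatives in directions of type $(0,1)$ preserve $T^{1,0}M$. Therefore
\[
R(\bar Y,\bar Z,Y,Z)=-g(D_{[\bar Y,\bar Z]}Y,Z)
=-\sum_p\overline{g([Y,Z],e_p)}\;g(D_{e_p}Y,Z).
\]
Finally, $dF=0$ gives $g([Y,Z],e_p)=-g(D_{e_p}Y,Z)$.
\end{proof}

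\section{The Normal Form of the Curvature}\label{sec:normal-form}

The two results of this section are due to Ganchev \cite{Ga} and Chen--Ogiue \cite{CO},
respectively. We include the short proofs.

\begin{proposition}\label{prop:normal-form}
Let $M$ have pointwise constant antiholomorphic sectional curvature $\nu$. Then
\eqref{normal-form} holds for a unique two-form $\Theta$, both $\nu$ and $\Theta$ are smooth, and
\begin{equation}\label{full-tensor}
\begin{aligned}
R(X,Y,Z,W)={}&\nu\big(g(Y,Z)g(X,W)-g(X,Z)g(Y,W)\big)\\
&+\tfrac13\big(F(X,Y)\Theta(W,Z)+\Theta(X,Y)F(W,Z)\big)\\
&+\tfrac16\big(F(X,W)\Theta(Y,Z)+\Theta(X,W)F(Y,Z)\big)\\
&-\tfrac16\big(F(X,Z)\Theta(Y,W)+\Theta(X,Z)F(Y,W)\big).
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
The polynomial $R(X,Y,Y,X)-\nu|X\wedge Y|^2$ has bidegree $(2,2)$ and is divisible by
$F(X,Y)$, by Lemma~\ref{lem:isotropic}. The quotient $\Theta$ is bilinear. It is skew, because the
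polynomial is symmetric in $X,Y$.

The right side of \eqref{full-tensor} is an algebraic
curvature tensor with the sectional curvatures \eqref{normal-form}, so it equals $R$.
It depends linearly and injectively on $(\nu,\Theta)$, which gives smoothness.
\end{proof}

For the rest of the paper $M$ has pointwise constant antiholomorphic sectional curvature.

\begin{lemma}\label{lem:kaehler}
On an open set where $A=0$ we have $\Theta=3\nu F$.
\end{lemma}

\begin{proof}
The sectional curvature of a K\"ahler metric is $J$-invariant, hence so is $\Theta$.
For orthonormal $X,JX,Y,JY$, insert \eqref{full-tensor} into the K\"ahler identity
\[
R(X,JX,JY,Y)=R(X,Y,Y,X)+R(X,JY,JY,X).
\]
This gives $\Theta(X,JX)+\Theta(Y,JY)=6\nu$. Applying this to three mutually orthogonal complex lines, we get
$\Theta(X,JX)=3\nu$ for every unit vector $X$.
\end{proof}

\begin{remark}\label{dim-four}
Let $F_1,F_2$ be the area forms of the factors of $S^2\times\mathbb{H}^2$, with curvatures $1$ and $-1$, and let $F=F_1+F_2$.
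Then $R(X,Y,Y,X)=F(X,Y)\,(F_1-F_2)(X,Y)$, so $\nu=0$. Hence Theorem~\ref{main-theorem}
fails in dimension four, even for K\"ahler metrics.
\end{remark}

\section{The Differential Bianchi Identity}\label{sec:bianchi}

\subsection{The basic equation}

For a two-form $\gamma$ and $C\in V^*\otimes\Lambda^2V^*$ define the following polynomial in $X,Y,Z$:
\begin{equation}\label{def:B}
\begin{aligned}
\B(\gamma,C)\coloneqq{}&\gamma(X,Y)\big(2C_Z(X,Y)+C_X(Y,Z)+C_Y(Z,X)\big)\\
&+\gamma(Y,Z)\,C_X(X,Y)+\gamma(Z,X)\,C_Y(X,Y).
\end{aligned}
\end{equation}
It vanishes whenever $\gamma$ is zero on $\spn(X,Y,Z)$. For a three-form $\Phi$ we abbreviate
$\Phi(X,Y,Z)\gamma(X,Y)$ to $\Phi\cdot\gamma$. If $\beta,\chi,\phi$ are forms of degrees $1,2,3$, then
\eqref{def:B} gives
\begin{equation}\label{B-rules}
\B(\gamma,\beta\otimes\chi)=(\beta\wedge\chi)\cdot\gamma+(\beta\wedge\gamma)\cdot\chi,
\qquad
\B(\gamma,\phi)=4\,\phi\cdot\gamma.
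\end{equation}
Finally, define an endomorphism $L$ by
\[
\Theta(X,Y)=F(LX,Y)=F(X,LY).
\]

The first assertion below is Kassabov's theorem \cite{K2}.

\begin{proposition}\label{prop:bianchi}
The function $\nu$ is locally constant, and
\begin{equation}\label{bianchi}
\B(F,D\Theta)+\B(\Theta,A)=0.
\end{equation}
\end{proposition}

\begin{proof}
Put $q_W(X,Y)=(D_WR)(X,Y,Y,X)$. By \eqref{normal-form},
\[
q_W(X,Y)=d\nu(W)|X\wedge Y|^2+A_W(X,Y)\Theta(X,Y)+F(X,Y)(D_W\Theta)(X,Y).
\]
The Bianchi identity
\[
(D_ZR)(X,Y,Y,X)+(D_XR)(Y,Z,Y,X)+(D_YR)(Z,X,Y,X)=0
\]
can be written
\[
2q_Z(X,Y)-\frac{d}{dt}\Big|_{t=0}\big(q_X(X+tZ,Y)+q_Y(X,Y+tZ)\big)=0.
\]
The left side is $\B(F,D\Theta)+\B(\Theta,A)$ plus a term linear in $d\nu$. For
orthonormal $X,Y,Z$ this term equals $2\,d\nu(Z)$. It therefore suffices to show that every unit vector $Z$ lies
in a three-dimensional subspace on which both $F$ and $\Theta$ vanish.

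Since $F(Z,LZ)=0$, we may choose $Y\notin\R Z$ with $F(Z,Y)=0$ and $LZ\in\spn(Y,Z)$.
The space $\spn(Y,Z,LY)^F$ has dimension at least three, so it contains a vector $X\notin\spn(Y,Z)$.
Then $\spn(X,Y,Z)$ has the required property.
\end{proof}

\subsection{Preparatory lemmas}

\begin{lemma}\label{lem:kernel}
If $\B(F,C)=0$, then $C=2\epsilon\otimes F-\epsilon\wedge F$ for a one-form $\epsilon$.
\end{lemma}

\begin{proof}
Given a linearly independent isotropic pair $X,Y$, choose $Z$ with $F(X,Z)=0$ and $F(Y,Z)=1$.
Then \eqref{def:B} shows $C_X(X,Y)=0$. By Lemma~\ref{lem:isotropic} there is a one-form $\epsilon$ with
$C_X(X,Y)=2\epsilon(X)F(X,Y)$ for all $X,Y$. Hence $\phi=C-2\epsilon\otimes F$ is a three-form, and
\eqref{B-rules} gives $0=\B(F,C)=4(\epsilon\wedge F+\phi)\cdot F$.
\end{proof}

\begin{lemma}\label{lem:key}
Suppose $F(X,Y)=\Theta(X,Y)=0$ and $LY\notin\spn(X,Y,LX)$. Then $A_X(X,Y)=0$.
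\end{lemma}

\begin{proof}
Choose $Z\in\spn(X,Y,LX)^F$ with $F(LY,Z)=1$. On $X,Y,Z$, the only term of \eqref{bianchi} that remains is
$\Theta(Y,Z)A_X(X,Y)=A_X(X,Y)$.
\end{proof}

\subsection{Proof of Theorem~\textup{\ref{thm:pointwise}}}

Assume that $\Theta-\lambda F$ has rank greater than two at $p$ for every real $\lambda$.
We must show $A=0$. The minimal polynomial of $L$ has degree $m\geq2$, and the
vectors $X$ for which $X,LX,\dots,L^{m-1}X$ are linearly independent are dense. Fix such an $X$ and put
$E=\spn(X,LX)$, so that $E\subset E^F$. We claim that
\begin{equation}\label{generic}
X\wedge LX\wedge Y\wedge LY\neq0\quad\text{for some }Y\in E^F.
\end{equation}

Suppose not. Replacing $Y$ by $Y+LX$ shows $X\wedge LX\wedge Y\wedge L^2X=0$ for all
$Y\in E^F$. As $\dim E^F\geq4$, this forces $L^2X\in E$. So $m=2$, and $E$, $E^F$ are $L$-invariant.
Every non-zero vector of $E^F/E$ is then an eigenvector of $L$, so $L$ acts on this
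non-zero space by a real scalar $\lambda$. Write the minimal polynomial as $(t-\lambda)(t-\mu)$. Then
\[
(L-\lambda)E^F\subset E\cap\ker(L-\mu),
\]
and the right side has dimension at most one. Hence $L-\lambda$ has rank at most three.
This is also the rank of the two-form $\Theta-\lambda F$, so it is at most two, a contradiction.

Condition \eqref{generic} holds on a dense subset of $E^F$. By Lemma~\ref{lem:key}, the
one-form $A_X(X,\cdot)$ therefore vanishes on $E^F$. Hence the polynomial identity
\[
A_X(X,\cdot)\wedge F(X,\cdot)\wedge\Theta(X,\cdot)=0
\]
holds on $V$, and so on $V\otimes\C$. Outside the complex eigenspaces of $L$ we can thus write
\begin{equation}\label{alpha-beta}
A_X(X,\cdot)=\alpha(X)F(X,\cdot)+\beta(X)\Theta(X,\cdot)
\end{equation}
with unique holomorphic functions $\alpha,\beta$, homogeneous of degree one. Each eigenspace
is the kernel of a non-zero two-form, so it has codimension at least two. By Hartogs' theorem $\alpha,\beta$ are
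linear forms, and by uniqueness they are real.

Evaluating \eqref{alpha-beta} on $JX$ and using \eqref{anti-invariant} gives
\[
\alpha(X)|X|^2+\beta(X)\Theta(X,JX)=0.
\]
If $\beta=0$, then $\alpha=0$, and we put $\chi=0$. Otherwise $\alpha=-f\beta$ and
$\Theta(X,JX)=f|X|^2$ for some $f\in\R$, and we put $\chi=\Theta-fF$. In both cases $\chi$ is
anti-invariant and
\[
A=\beta\otimes\chi+\phi
\]
for a three-form $\phi$. By \eqref{anti-invariant}, $\phi$ has type $(3,0)+(0,3)$.

On isotropic triples $\B(F,D\Theta)$ vanishes, and by \eqref{B-rules} equation \eqref{bianchi} becomes
$(2\beta\wedge\chi+4\phi)\cdot\Theta=0$. So by Lemma~\ref{lem:isotropic}
\begin{equation}\label{three-form}
2\beta\wedge\chi+4\phi=\gamma\wedge F
\end{equation}
for a one-form $\gamma$. The part of type $(2,1)$ reads
$2\beta^{0,1}\wedge\chi^{2,0}=\gamma^{1,0}\wedge F$. Regard both sides as maps from $T^{0,1}$ to $\Lambda^{2,0}$.
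The left side has rank at most one, while the right side has rank $n-1\geq2$ unless $\gamma=0$.
Hence $\gamma=0$ and $\beta\otimes\chi=0$. Now \eqref{three-form} gives $\phi=0$, so $A=0$.
\hfill\ensuremath{\square}

\section{Sharper results in rank two}\label{sec:rank-two}

In this section we assume that on a non-empty open set $U$
\begin{equation}\label{rank-two}
\Theta=\lambda F+\vartheta,\qquad\text{with $\vartheta$ of rank exactly two,}
\end{equation}
and we derive a contradiction.

The number $\lambda$ is unique because $F$ has rank at least six.
Being an eigenvalue of $L$, it is locally bounded, so by uniqueness it is continuous. It solves
$(\Theta-\lambda F)\wedge(\Theta-\lambda F)=0$, and the $\lambda$-derivative $-2\vartheta\wedge F$ of this
equation is non-zero. By the implicit function theorem, $\lambda$ and $\vartheta$ are smooth. Put
\[
K\coloneqq\ker\vartheta=\ker(L-\lambda),\qquad K_0\coloneqq K\cap JK.
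\]
Then $K$ is a smooth distribution of rank $2n-2$, and $\dim K_0\geq2n-4\geq2$ at every point.

\subsection{Solving the Bianchi identity}

\begin{lemma}\label{lem:solve}
There are a three-form $\phi$ and one-forms $\beta,\epsilon$ on $U$ such that
\begin{gather}
A_Z=\phi(Z,\cdot,\cdot)\quad\text{for all }Z\in K,\qquad dF+\phi=\beta\wedge F,\label{phi}\\
d\lambda\otimes F+2\lambda A+D\vartheta+\beta\otimes\vartheta-\tfrac14\,\beta\wedge\vartheta
=2\epsilon\otimes F-\epsilon\wedge F.\label{solved}
\end{gather}
\end{lemma}

\begin{proof}
At a point, write $\vartheta=\theta_1\wedge\theta_2$. Take $Z\in K$ with
$F(Z,\cdot)\notin\spn(\theta_1,\theta_2)$. Such vectors are dense in $K$, and for them $\vartheta$ is
non-zero on the hyperplane $H=(\R Z)^F$.

If $L$ acted on $H/\R Z$ by a scalar, this scalar would be $\lambda$, since
$\dim(K\cap H)\geq3$. Then $\vartheta$ would vanish on $H$, which it does not. So $Z\wedge Y\wedge LY\neq0$ for a dense
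set of $Y\in H$, and Lemma~\ref{lem:key} shows that $A_Z(Z,\cdot)$ vanishes on $H$. It also vanishes
on $JZ\notin H$. By continuity,
\begin{equation}\label{AZZ}
A_Z(Z,\cdot)=0\quad\text{for all }Z\in K.
\end{equation}

As $K$ has codimension two, \eqref{AZZ} means that there is a unique three-form $\phi$ with
$A_Z=\phi(Z,\cdot,\cdot)$ for $Z\in K$. Thus $A=\phi+\theta_1\otimes\chi_1+\theta_2\otimes\chi_2$ for two-forms
$\chi_i$. From $\theta_i\wedge\vartheta=0$ and \eqref{B-rules} we get
\[
\B(\vartheta,A)=(4\phi+\theta_1\wedge\chi_1+\theta_2\wedge\chi_2)\cdot\vartheta=(dF+\phi)\cdot\vartheta.
\]
So \eqref{bianchi} takes the form
\[
\B(F,\,d\lambda\otimes F+2\lambda A+D\vartheta)+(dF+\phi)\cdot\vartheta=0.
\]
Restricting to isotropic triples, Lemma~\ref{lem:isotropic} gives $dF+\phi=\beta\wedge F$.
By \eqref{B-rules},
\[
(\beta\wedge F)\cdot\vartheta=\B(F,\,\beta\otimes\vartheta-\tfrac14\,\beta\wedge\vartheta),
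\]
and \eqref{solved} follows from Lemma~\ref{lem:kernel}. All the forms depend linearly on smooth data, so they are smooth.
\end{proof}

Evaluate \eqref{solved} on an arbitrary $X$ and on $Z,Z'\in K$. The terms containing $\vartheta$ vanish, so
\begin{equation}\label{on-K}
2\lambda A_X(Z,Z')=(2\epsilon-d\lambda)(X)\,F(Z,Z')-(\epsilon\wedge F)(X,Z,Z').
\end{equation}
Taking $Z'=JZ$ and using \eqref{wedgeF}, \eqref{anti-invariant}, we find
\begin{equation}\label{dlambda1}
d\lambda=\epsilon+\epsilon_Z\quad\text{for every unit vector }Z\in K_0.
\end{equation}
Taking instead $X=Z$ and using \eqref{AZZ} and $F|_K\neq0$, we find
\begin{equation}\label{dlambda2}
d\lambda=2\epsilon\quad\text{on }K.
\end{equation}

\subsection{Reduction to the almost K\"ahler case}

\begin{lemma}\label{lem:lambda}
The function $\lambda$ does not vanish identically on $U$.
\end{lemma}

\begin{proof}
Suppose $\lambda\equiv0$. Then \eqref{dlambda1} gives $\epsilon=0$. Put $\tau=\beta/4$. For a
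section $Z$ of $K$, equation \eqref{solved} reads
\[
-\vartheta(Y,D_XZ)=(D_X\vartheta)(Y,Z)=\tau(Z)\,\vartheta(X,Y).
\]
In other words, $W_X\coloneqq D_XZ-\tau(Z)X$ lies in $K$. Differentiate again, and apply the same
fact to the sections $W_X,W_Y$ of $K$. Modulo $K$ this gives
\[
[D_X,D_Y]Z-D_{[X,Y]}Z\equiv\big(X(\tau(Z))-\tau(W_X)\big)Y-\big(Y(\tau(Z))-\tau(W_Y)\big)X.
\]
Let $Z\in K_0$ be a unit vector at a point, and let $E_1,E_2$ be an orthonormal basis of $K^\perp$.
With $X=JZ$ and $Y=E_1$ we conclude $R(JZ,E_1,Z,E_2)=0$. But by \eqref{full-tensor},
$R(JZ,E_1,Z,E_2)=\frac16\vartheta(E_1,E_2)\neq0$.
\end{proof}

Shrinking $U$, we may now assume that $\lambda$ is nowhere zero.

\begin{lemma}\label{lem:closed}
On $U$ we have $dF=0$. Moreover $A_Z=0$ and $A_X(Z,Z')=0$ for all $Z,Z'\in K$ and all $X$.
\end{lemma}

\begin{proof}
Put $\beta'=(\epsilon-d\lambda)/2\lambda$. By \eqref{dlambda1},
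\begin{equation}\label{beta-prime}
-2\lambda\beta'=\epsilon_Z\quad\text{for every unit vector }Z\in K_0.
\end{equation}
By \eqref{dlambda2}, the forms $-2\lambda\beta'$ and $\epsilon$ agree on $K$. So \eqref{on-K} becomes
\begin{equation}\label{A-on-K}
A_X(Z,Z')=(\beta'\wedge F)(X,Z,Z')\qquad(Z,Z'\in K).
\end{equation}
The first part of \eqref{phi} gives $dF(X,Z,Z')=A_X(Z,Z')+2\phi(X,Z,Z')$. With
$\gamma=\beta-\beta'$, the second part of \eqref{phi} and \eqref{A-on-K} then yield
\begin{equation}\label{gamma}
3A_Z(Z',X)=3\phi(X,Z,Z')=(\gamma\wedge F)(X,Z,Z')\qquad(Z,Z'\in K).
\end{equation}

We show $\gamma=0$. Let $Z\in K_0$ be a unit vector. By \eqref{anti-invariant} and \eqref{AZZ} we have
$A_Z(JZ,X)=A_Z(Z,JX)=0$. So \eqref{gamma} with $Z'=JZ$ gives $\gamma=\gamma_Z$. Next take a unit vector $Z'\in K$
orthogonal to $Z$ and $JZ$, and put $X=JZ'$ in \eqref{gamma}. The left side vanishes and the right side is $\gamma(Z)$.
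Thus $\gamma$ vanishes on $K_0$, and $\gamma=\gamma_Z=0$.

Now let $Z\in K$. By \eqref{gamma} and \eqref{anti-invariant}, the kernel of $A_Z$ contains $K+JK$.
So $A_Z$ descends to an anti-invariant form on a complex vector space of dimension at most one, and must vanish.
Hence
\[
A_Z=0\quad(Z\in K),\qquad\phi=0,\qquad dF=\beta\wedge F,\qquad\beta=\beta'.
\]

In view of \eqref{A-on-K} it remains to prove $\beta=0$. Suppose that $\beta\neq0$ on an open subset of $U$. There,
\eqref{beta-prime} forces $K_0$ to be a single complex line, on which $\beta$ is non-zero. So $n=3$, and
$K=K_0\oplus K_1$ orthogonally with $\dim K_1=2$. For $Z\in K_0$ and $Z',Z''\in K_1$, \eqref{A-on-K} gives
\[
0=A_Z(Z',Z'')=\beta(Z)F(Z',Z'').
\]
Thus $K_1$ is antiholomorphic, and so is $K^\perp=JK_1$. Consequently $\langle\vartheta,F\rangle=0$ on this
open set. For $Z\in K_0$ we then have
\[
\langle D_Z\vartheta,F\rangle=-\langle\vartheta,A_Z\rangle=0.
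\]
Insert $Z$ in the first slot of \eqref{solved} and take the inner product with $F$, normalized by $|F|^2=n=3$.
All terms on the left except the first drop out, and \eqref{wedgeF} gives
$3\,d\lambda(Z)=6\epsilon(Z)-2\epsilon(Z)$. Together with \eqref{dlambda2} this shows $\epsilon(Z)=0$ for all $Z\in K_0$.
By \eqref{beta-prime} we get $\beta=0$, a contradiction.
\end{proof}

\subsection{Exclusion of rank two}

\begin{proposition}\label{prop:rank-two}
There is no non-empty open set on which \eqref{rank-two} holds.
\end{proposition}

\begin{proof}
Suppose there is one, and shrink it as above. We claim that $A=0$ on $U$.

By Lemma~\ref{lem:closed} and \eqref{quasi}, $A_X=0$ for all
$X\in K+JK$. This proves the claim at points where $K\neq JK$.

At a point where $K=JK$, let $e$ be a unit
vector of type $(1,0)$ in $K^\perp\otimes\C$. For unit vectors $Z\in K^{1,0}$, Lemma~\ref{lem:gray} gives
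\[
R(\bar e,\bar Z,e,Z)=\tfrac14|A_e(e,Z)|^2.
\]
The unitary group of $K$, acting trivially on $K^\perp$, preserves $g$, $F$ and $\vartheta$. By \eqref{full-tensor} it preserves $R$.
So the linear form $A_e(e,\cdot)$ has constant modulus on the unit sphere of $K^{1,0}$. As
$\dim_\C K^{1,0}\geq2$, it is zero. We also have $A_e(Z,Z')=0$ for $Z,Z'\in K^{1,0}$ by Lemma~\ref{lem:closed}.
By \eqref{anti-invariant} and \eqref{quasi} these components determine $A$, which proves the claim.

Lemma~\ref{lem:kaehler} now shows $\Theta=3\nu F$ on $U$. This contradicts \eqref{rank-two}.
\end{proof}

\section{Proof of Main Theorems}\label{sec:proofs}

\subsection{Intermediate results}

\begin{proposition}\label{prop:proportional}
There is a smooth function $\lambda$ on $M$ with $\Theta=\lambda F$.
\end{proposition}

\begin{proof}
Consider the points at which $\Theta-\lambda F$ has rank at most two for some real $\lambda$. They form a
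closed set, because such a $\lambda$ is an eigenvalue of $L$ and hence locally bounded. On the open complement,
Theorem~\ref{thm:pointwise} gives $A=0$, and Lemma~\ref{lem:kaehler} then gives $\Theta=3\nu F$.
So this complement is empty.

It follows that \eqref{rank-two} holds on the open set where $\Theta\notin\R F$. By
Proposition~\ref{prop:rank-two} this set is empty as well.
\end{proof}

What remains is the theorem of Tricerri--Vanhecke \cite{TV} on generalized complex space
forms. In our notation it has a short proof.

\begin{proposition}\label{prop:TV}
If $\Theta=\lambda F$, then $d\lambda=0$ and $\lambda A=0$.
\end{proposition}

\begin{proof}
Equation \eqref{bianchi} reads $\B(F,\,d\lambda\otimes F+2\lambda A)=0$. By Lemma~\ref{lem:kernel},
\[
d\lambda\otimes F+2\lambda A=2\epsilon\otimes F-\epsilon\wedge F.
\]
Inserting $Z,JZ$ in the last two slots gives $d\lambda=\epsilon+\epsilon_Z$ for every unit vector $Z$.
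So $\epsilon_Z$ is independent of $Z$, which forces $\epsilon=0$. Both assertions follow.
\end{proof}

\subsection{Proof of Theorem~\ref{main-theorem}}

Since $M$ is connected, Propositions~\ref{prop:bianchi}, \ref{prop:proportional} and \ref{prop:TV} show that
$\nu$ is constant and that $\Theta=\lambda F$ for a constant $\lambda$. If $\lambda=0$, then $g$ has constant sectional
curvature $\nu$ by \eqref{normal-form}. If $\lambda\neq0$, then $A=0$, so $M$ is K\"ahler. In this case $\lambda=3\nu$ by
Lemma~\ref{lem:kaehler}, and \eqref{normal-form} gives the holomorphic sectional curvature $4\nu$.
\hfill\ensuremath{\square}

\subsection{Proof of Corollaries~\ref{complete} and~\ref{almost-kaehler}}

For Corollary~\ref{complete}, apply the classification of complete simply connected real and complex space
forms to the universal cover. By Borel--Serre \cite{BS}, the only spheres with an almost complex structure are $S^2$ and $S^6$.

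For Corollary~\ref{almost-kaehler}, we use that an almost K\"ahler manifold of constant sectional curvature and of
dimension at least four is flat and K\"ahler, see Oguro \cite{Og}. So alternative i) of Theorem~\ref{main-theorem} is here a special case of ii).
\hfill\ensuremath{\square}

\subsection{Further Discussion}

Our results leave the following questions.
\begin{enumerate}
\item
Dimension four. There are no isotropic three-dimensional subspaces, and $\nu$ need not be constant. Compact Hermitian
surfaces are treated in \cite{AGI}. Since \eqref{normal-form} implies self-duality, can integral formulas like those of \cite{LU}
classify the closed almost Hermitian examples?
\item
Vanishing Bochner tensor in the sense of \cite{TV}. Here the term $\nu|X\wedge Y|^2$ in \eqref{normal-form} is replaced by the
Kulkarni--Nomizu product of $g$ with an arbitrary symmetric tensor. Equation \eqref{bianchi} still holds on complex null
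subspaces. Does this suffice for a local classification?
\item
Other connections. Which almost Hermitian manifolds have constant antiholomorphic sectional curvature with respect to the
canonical Hermitian connection?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AGI}
V.~Apostolov, G.~Ganchev, and S.~Ivanov.
Compact Hermitian surfaces of constant antiholomorphic sectional curvatures.
{\em Proc. Amer. Math. Soc.}, 125:3705--3714, 1997.

\bibitem{BS}
A.~Borel and J.-P. Serre.
Groupes de Lie et puissances r\'eduites de Steenrod.
{\em Amer. J. Math.}, 75:409--448, 1953.

\bibitem{CO}
B.-Y. Chen and K.~Ogiue.
Some characterizations of complex space forms.
{\em Duke Math. J.}, 40:797--799, 1973.

\bibitem{FF}
M.~Falcitelli and A.~Farinola.
Locally conformal K\"ahler manifolds with pointwise constant antiholomorphic sectional curvature.
{\em Riv. Mat. Univ. Parma (4)}, 17:295--314, 1991.

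\bibitem{FFK}
M.~Falcitelli, A.~Farinola, and O.~T. Kassabov.
Almost K\"ahler manifolds whose antiholomorphic sectional curvature is pointwise constant.
{\em Rend. Mat. Appl. (7)}, 18:151--166, 1998. arXiv:1010.1341.

\bibitem{Ga}
G.~Ganchev.
On Bochner curvature tensor in almost Hermitian manifolds.
{\em Pliska Stud. Math. Bulgar.}, 9:33--43, 1987.

\bibitem{GK1}
G.~Ganchev and O.~Kassabov.
Nearly K\"ahler manifolds of constant antiholomorphic sectional curvature.
{\em C. R. Acad. Bulg. Sci.}, 35:145--147, 1982.

\bibitem{GK2}
G.~Ganchev and O.~Kassabov.
Hermitian manifolds of pointwise constant antiholomorphic sectional curvatures.
arXiv:0705.0236.

\bibitem{Gr}
A.~Gray.
Curvature identities for Hermitian and almost Hermitian manifolds.
{\em T\^ohoku Math. J. (2)}, 28:601--612, 1976.

\bibitem{K1}
O.~Kassabov.
$AH_3$-manifolds of constant antiholomorphic sectional curvature.
{\em Pliska Stud. Math. Bulgar.}, 9:52--57, 1987.

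\bibitem{K2}
O.~Kassabov.
Schur's theorem for almost Hermitian manifolds.
arXiv:1108.5111.

\bibitem{LU}
M.~Lejmi and M.~Upmeier.
Closed almost K\"ahler 4-manifolds of constant non-negative Hermitian holomorphic sectional curvature are K\"ahler.
arXiv:1709.05210.

\bibitem{Og}
T.~Oguro.
On almost K\"ahler manifolds of constant curvature.
{\em Tsukuba J. Math.}, 21:199--206, 1997.

\bibitem{TV}
F.~Tricerri and L.~Vanhecke.
Curvature tensors on almost Hermitian manifolds.
{\em Trans. Amer. Math. Soc.}, 267:365--398, 1981.

\end{thebibliography}

\end{document}
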